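# Invariant multiscale neural networks: an exponential advantage of dilations and optimal dilation schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Translationally invariant convolutional networks have been observed to predict photonic band edges and quantum sign structures more accurately when their convolutions are dilated. We prove that the gain in expressibility is exponential. For every photonic crystal with an $n\times n$ pixel unit cell and bounded contrast, one exactly invariant dilated network with $O(\log n\cdot\operatorname{polylog}(1/\delta))$ parameters returns the band edges of the continuum Maxwell problem with relative error $\delta$. This holds for either polarization and needs no spectral gap. It yields the distribution-free learning rate $\operatorname{polylog}(nm)/m$ from $m$ samples. At small fixed accuracy, networks without dilations need $\Theta(n)$ parameters. The customary doubling of dilations is itself not optimal: for TM modes the optimal size is $\Theta(\log n/\log\log n)$, attained by random dilations. For the Marshall sign structure, the least number of $3\times3$ layers is exactly $\lceil\log_5 n\rceil$ with dilations and $\lceil n/4\rceil$ without them.

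## I. Introduction

In scientific machine learning each label may cost an expensive simulation, so it pays to use small networks that respect the symmetries of the problem. For periodic systems, a convolutional neural network (CNN) with unit strides and global pooling is exactly invariant under translations [1]. Schurov, Alforov, Katsnelson, Bagrov and Itin [2] combined this architecture with stacks of dilated convolutions [3]. They reported better accuracy in two physical problems and attributed it to greater expressibility. Their evidence is numerical. It leaves open how large the advantage can be, whether width can replace dilations, and which dilations are best. We answer these questions by proving upper and lower bounds.

The first problem of Ref. [2] is to predict band maxima and minima of a photonic crystal from its unit cell. Wang, Li and Lin [4] proved that networks approximate the discretized band map at finitely many wave vectors, without a bound on network size. The closest quantitative results concern source problems. Khoo, Lu and Ying [5] approximated a discretized effective conductance with $O(n^2/\delta)$ layers and suggested preconditioning. Heiß, Gühring and Eigel [6] emulated multigrid by U-Nets, obtaining the finite element solution of a diffusion equation with $O(\log n\log(1/\delta))$ weights. We borrow the idea of unrolling a solver from these works. U-Nets, however, lose translational symmetry through downsampling, and their accuracy for the continuum problem is limited by the mesh. Our networks are exactly invariant and reach any accuracy on the given pixel grid. They also handle crossing eigenvalues and extrema over the whole Brillouin zone.

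On the side of lower bounds, Wang and Wu [7] showed that universality requires logarithmic depth with downsampling and linear depth without it. Our lower bounds concern a specific physical target, allow an arbitrary function after pooling, and cover every dilation scheme.

The second problem of Ref. [2] is to represent the signs of an antiferromagnetic ground state. The Marshall sign rule is accessible to networks with lattice-wide kernels [8] or patched inputs [9]. Ju et al. [10] related the kernel size required by a shallow CNN to counts of local motifs. We use the same counting viewpoint to find the exact minimal depth.

Section II defines the networks and their basic operations. Section III treats photonic crystals and contains the main results. Section IV treats sign structures. Technical estimates are collected in the appendices. All results are theorems, and no experiments are reported.

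## II. Invariant CNN architectures and stacks of dilated convolutions

### A. Invariant architectures

Features live on the periodic lattice $\mathbb Z_n^2$, with $n\ge4$. A *spatial layer* with dilation $d$ is the map
$$
F(z)\mapsto \operatorname{ReLU}\Big(\beta+\sum_{e\in\{-1,0,1\}^2}W_e\,F(z+de)\Big).
$$
A *pointwise layer* has only the term $e=0$. An *invariant network* consists of such layers, followed by global average pooling and a ReLU perceptron with linear output. Its *size* is the total number of weights and biases.

We write $L$ for the number of spatial layers and $d_1,\dots,d_L$ for their dilations. Put
$$
\Delta=\Big\{\sum_l e_ld_l:\ e_l\in\{-2,\dots,2\}\Big\}\subset\mathbb Z_n .
$$

**Lemma 1.** *Let a background input be invariant under a translation $t$, and modify it on two sets $A$ and $A'$. If neither $A'-A$ nor $A'+t-A$ meets $\Delta\times\Delta$, then translating the second modification by $t$ does not change the output.*

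*Proof.* The final feature at $z$ depends on the input in $z+S\times S$, where $S=\{\sum_l e_ld_l:|e_l|\le1\}$ and $S-S=\Delta$. No such window meets both modifications. The pooled vector is therefore its background value plus one contribution from each modification. The second contribution is unchanged by $t$. ∎

### B. Operations available to a dilated stack

Since $x=\operatorname{ReLU}(x)-\operatorname{ReLU}(-x)$, linear layers, copying of channels and complex features cost only a constant factor in width. We need three further operations.

*Sliding Fourier sums.* For a fixed $\xi\in\mathbb R^2$, the map
$$
F(z)\mapsto\sum_{t\in\{0,\dots,n-1\}^2}e^{-i\xi\cdot t}F(z+t) \tag{1}
$$
takes $O(\log n)$ layers of constant width, with *dyadic* dilations (powers of two). To see this, let $T$ be the unit shift along one axis times its phase, and let $\Sigma_r=\sum_{t<r}T^t$. Run through the binary digits of $n$ using
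$$
\Sigma_{2^{l+1}}=(1+T^{2^l})\Sigma_{2^l},\qquad \Sigma_{2^l+r}=\Sigma_{2^l}+T^{2^l}\Sigma_r .
$$

*Products.* A perceptron of constant width and depth $O(\log(R/\tau))$ multiplies two numbers in $[-R,R]$ with error $\tau$, for $R\ge1$ and $\tau\le1/2$ [11].

*Digital computation.* The next lemma uses a median to remove rounding failures, a device related to that of Ref. [12].

**Lemma 2.** *Let an algorithm map the points of $2^{-q}\mathbb Z^r\cap[-R-1,R+1]^r$ to fixed-point numbers in time $T$. There is a perceptron of size polynomial in $T,r,q,\log R$ whose value at any $x\in[-R,R]^r$ lies between two outputs of the algorithm at grid points within $2^{-q}$ of $x$ in the maximum norm.*

*Proof.* Make $2r+1$ copies of $x$, and add $i2^{-q}/(2r+1)$ to all coordinates of copy $i=0,\dots,2r$. Extract binary digits successively, using ramps of width $\gamma=2^{-q}/(6r+3)$ in place of thresholds. This rounds down exactly unless a coordinate is within $\gamma$ of the grid. Each coordinate spoils at most one copy, so at least $r+1$ copies are exact.

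Apply to every copy a Boolean circuit for the algorithm, built from the gates $1-u$ and $\operatorname{ReLU}(u+v-1)$. Return the median, computed by a sorting network. ∎

## III. Band edges of photonic crystals

The unit cell is the torus $(\mathbb R/\mathbb Z)^2$, divided into pixels of side $h=1/n$. The permittivity $\epsilon$ takes an arbitrary value in $[1,\kappa]$ on each pixel, where $\kappa>1$. Set $(a,b)=(1,\epsilon)$ for TM modes and $(a,b)=(1/\epsilon,1)$ for TE modes. With the speed of light equal to one, the squared frequencies $\lambda_j(k)$ are the ordered eigenvalues of
$$
-(\nabla+ik)\cdot a(\nabla+ik)u=\lambda\, b\,u,\qquad k\in[-\pi,\pi]^2, \tag{2}
$$
on periodic functions.

As in Ref. [2], the targets are the $2N-1$ band edges
$$
\omega_j^+=\max_k\sqrt{\lambda_j(k)},\qquad \omega_j^-=\min_k\sqrt{\lambda_j(k)},\qquad j\le N,
$$
with $\omega_1^-=0$ omitted. By the min–max principle, $\lambda_j$ lies between $1/\kappa$ times its vacuum value and that value. Thus all targets lie in $[\pi/\sqrt\kappa,\sqrt\Lambda]$, where $\Lambda$ is an integer upper bound for the vacuum $\lambda_N$.

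Below, $C,c>0$ and implied constants depend only on $\kappa$ and $N$, unless stated otherwise. The exponent $c_0$ is absolute. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\langle x\rangle$ for the distance from $x$ to the nearest integer.

**Theorem 1.** *For either polarization, every $n\ge4$ and every $0<\delta\le1/2$, there is an invariant network with dyadic dilations that predicts all band edges of every crystal with relative error at most $\delta$. It satisfies*
$$
L\le C\log n\,\log(2/\delta),\qquad \text{size}\le C\log n\,\log^{c_0}(2/\delta).
$$
*If the dilations may not exceed $D$, the same bounds hold with $\log n+n/D$ in place of $\log n$.*

Call a dilation scheme *resonant* if
$$
\sum_{l=1}^L\langle qd_l/n\rangle\le\frac1{24}\qquad\text{for some integer }q\not\equiv0\pmod n. \tag{3}
$$

**Theorem 2.** *There are $\delta_0>0$ and $n_0$, depending only on $\kappa$, with the following property. For $n\ge n_0$, either polarization and any resonant scheme, there are two crystals with $\epsilon\in\{1,\kappa\}$ on which every invariant network with that scheme has mean relative error greater than $\delta_0$ in $\omega_1^+$. Consequently, uniform accuracy $\delta_0$ requires:*

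*(a) $\sum_l d_l>n/24$;*

*(b) $L>\frac1{24}\log_2n$, if $n$ and all dilations are powers of two;*

*(c) $(24L)^L\ge n$, and hence $L\ge(1-o(1))\log n/\log\log n$, for every scheme.*

**Theorem 3.** *Fix $\delta>0$. For TM modes and all sufficiently large $n$, uniform relative accuracy $\delta$ is attained with $L=\lceil6\log n/\log\log n\rceil$ and size $O_\delta(L)$. Independent uniformly random dilations in $\{1,\dots,n\}$ admit such a network with probability tending to one.*

For fixed $\delta\le\delta_0$, these theorems determine the smallest possible size:

| Dilations | Polarization | Minimal size |
|---|---|---|
| none | TE and TM | $\Theta(n)$ |
| dyadic, $n$ a power of two | TE and TM | $\Theta(\log n)$ |
| unrestricted | TM | $\Theta(\log n/\log\log n)$ |

### A. Construction of the network

We prove Theorem 1 in five steps. All errors will be at most $Ce^{-cp}$ for an integer $p\ge2$, and at the end we take $p=\lceil C\log(2/\delta)\rceil$.

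**Step 1: reduction to a matrix of fixed size.** Let $\mu=2\pi^2+\kappa\Lambda+1$ and $\mathcal G=\{G\in2\pi\mathbb Z^2:|G|^2\le4\kappa\mu\}$. Let $P$ be the $L^2$ projector onto the plane waves $e_G=e^{iG\cdot x}$, $G\in\mathcal G$. For $\lambda\in[0,\Lambda]$ define
$$
B(u,v)=\int a\,(\nabla+ik)u\cdot(\nabla-ik)\bar v-\lambda\int b\,u\bar v+\mu(Pu,v).
$$
We have $|(\nabla+ik)u|^2\ge\frac12|\nabla u|^2-2\pi^2|u|^2$ and $\mu\|Pu\|^2\ge\mu\|u\|^2-\|\nabla u\|^2/(4\kappa)$. Hence
$$
B(u,u)\ge\|\nabla u\|^2/(4\kappa)+\|u\|^2. \tag{4}
$$
Denote the associated operator also by $B$, and introduce the Hermitian matrix
$$
M_{G'G}(k,\lambda)=\mu\,(B^{-1}e_G,e_{G'}),\qquad G,G'\in\mathcal G .
$$
The following stable form of the Birman–Schwinger principle counts eigenvalues without separating them.

**Lemma 3.** *Let $\tilde M$ be Hermitian with $\|\tilde M-M(k,\lambda)\|\le\eta\le1/2$. Let $\nu$ be the number of its eigenvalues exceeding $1$. Then*
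$$
\lambda_j(k)<\lambda-2\mu\eta\ \Longrightarrow\ \nu\ge j\ \Longrightarrow\ \lambda_j(k)<\lambda+2\mu\eta .
$$

*Proof.* The nonzero eigenvalues of $M$ are those of $\mu B^{-1/2}PB^{-1/2}$. So the number of them exceeding $t>0$ is the negative index of the form
$$
B-(\mu/t)P=A_k-\lambda b-\mu(1/t-1)P,
$$
where $A_k$ is the operator on the left of (2). Note that $0\le P\le b$.

For $t=1+\eta$ this form is at most $A_k-(\lambda-2\mu\eta)b$. For $t=1-\eta$ it is at least $A_k-(\lambda+2\mu\eta)b$. The ordered eigenvalues of $M$ and $\tilde M$ differ by at most $\eta$, which gives both implications. ∎

The form $B$ is a polynomial in $(k,\lambda)$ whose coefficients are uniformly bounded forms on $H^1$. By (4), its real part stays coercive in a fixed complex neighbourhood of $[-\pi,\pi]^2\times[0,\Lambda]$. Thus $M$ is bounded and holomorphic there, uniformly in $n$ and $\epsilon$. Its tensor Chebyshev interpolant of degree $p$ therefore has error at most $Ce^{-cp}$. It suffices to compute $M$ at $(p+1)^3$ fixed real nodes.

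**Step 2: removal of the origin.** An equivariant network cannot generate the source $e_G$, because it has no access to absolute position. Fix a node and $G$, and write $B^{-1}e_G=e_Gw$. Then
$$
B^G(w,v):=B(e_Gw,e_Gv)=(1,v)\quad\text{for all }v\in H^1, \tag{5}
$$
and $M_{G'G}=\mu(w,e_{G'-G})$.

The form $B^G$ is obtained from $B$ by replacing $k$ with $k+G$, and $P$ with the projector $P^G$ onto the waves $e_g$, $g\in\mathcal G-G$. It is uniformly bounded and coercive on $H^1$. The source in (5) is now constant.

**Step 3: resolution of the pixel corners.** We store the behaviour of $w$ inside each pixel in the channels. Appendices A and B prove the following statement.

**Lemma 4.** *There is a space $V\subset H^1$ of piecewise polynomials, independent of $\epsilon$, invariant under pixel shifts and containing the constants, with $O(p^4)$ degrees of freedom per pixel. Let $X\supset V$ be the space obtained by dropping continuity between pixels. Then:*

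*(i) $\operatorname{dist}_{H^1}(w,V)\le Ce^{-cp}$, and the pixelwise gradient on $X$ has $L^2$ operator norm at most $(ne^p)^C$.*

*(ii) There is a self-adjoint operator $\mathcal K$ on $X$, independent of $\epsilon$ and with range in $V$, such that*
$$
\|\mathcal Kr\|_{H^1}\le C\|r\|,\qquad (\mathcal Kr,r)\asymp\sup_{0\ne v\in V}\frac{|(r,v)|^2}{\|v\|_{H^1}^2}.
$$
*It is computed exactly by $O(\log n)$ linear layers with dyadic dilations and $O(p^4)$ channels.*

Let $B_X$ represent $B^G$ on $X$, with gradients taken pixelwise. For $v\in V$, part (ii) gives
$$
B^G(\mathcal KB_Xv,v)=(\mathcal KB_Xv,B_Xv)\asymp B^G(v,v).
$$
Moreover, $\mathcal KB_X$ is self-adjoint on $V$ in the inner product $B^G$. For a small constant $\alpha>0$, the iteration
$$
u_{i+1}=u_i+\alpha\mathcal K(1-B_Xu_i),\qquad u_0=0, \tag{6}
$$
therefore contracts by a fixed factor towards the Galerkin solution of (5). By Céa's lemma and (i), $\|u_p-w\|_{H^1}\le Ce^{-cp}$.

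**Step 4: implementation.** For TE modes, first approximate $1/\epsilon$ within $e^{-p}$ by Lemma 2, and clip the result to $[1/\kappa,1]$. By min–max this changes the edges by $O(e^{-p})$. We may thus assume that $a$ and $b$ are available as channels.

Choose the same $L^2$-orthonormal basis of $X$ on every pixel, and let $U(z)$ be the coordinates of $u$ on pixel $z$. The projection of $e_g$ onto $X$ has coordinates $e^{ihg\cdot z}y_g$ for a fixed vector $y_g$. Hence
$$
(B_XU)(z)=a(z)\,\mathsf AU(z)-\lambda b(z)U(z)+\mu\sum_{g\in\mathcal G-G}y_g\sum_te^{-ihg\cdot t}y_g^*U(z+t),
$$
where $\mathsf A$ is a fixed matrix of norm at most $(ne^p)^C$. The last term consists of sliding sums (1), and the source $1$ is a bias.

The only nonlinear operations are the products with $a(z)$ and $b(z)$. Compute them within $e^{-p}/n$ on a range of size $(ne^p)^C$, using $O(p+\log n)$ pointwise layers. This perturbs each residual by $O(p^2e^{-p})$ in $L^2$. Since $\mathcal K$ is exact, the iterates stay in $V$. By (ii), contraction and induction, they stay bounded, and the accumulated error is $O(p^2e^{-p})$.

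Run the $O(p^3)$ problems (5) in parallel. A final sliding sum and a pointwise linear map produce the Chebyshev coefficients of $M$ at the site $z=0$, with error $Ce^{-cp}$. So far we have used $O(p^7)$ channels, $O(p\log n)$ spatial layers and $O(p^2+p\log n)$ pointwise layers, apart from the preprocessing of $\epsilon$.

**Step 5: extrema over the Brillouin zone.** Suppose the coefficients are rounded to $p$ fractional bits. After symmetrization they define a Hermitian matrix polynomial $\tilde M$ in $(k/\pi,\lambda)$, with coefficients in $\mathbb Q(i)$ and uniform error $\eta\le Ce^{-cp}$.

Fix a dyadic $\lambda$ with $O(p)$ bits. The characteristic polynomial of $\tilde M-1$ has only real roots. By Descartes' rule, $\nu(k,\lambda)$ equals the number of sign changes among its coefficients. These are $O(1)$ polynomials in two variables, of degree $O(p)$ and bit length polynomial in $p$.

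First-order sentences over the reals with a fixed number of variables are decidable in time polynomial in the formula length, the degrees and the bit length [13]. We can therefore decide both
$$
\exists k:\ \nu(k,\lambda)\ge j\qquad\text{and}\qquad\forall k:\ \nu(k,\lambda)\ge j .
$$
By Lemma 3, $p$ bisection steps in $\lambda$ locate $\min_k\lambda_j$ and $\max_k\lambda_j$, respectively, within $2\mu\eta+2^{-p}\Lambda$. Taking square roots gives the edges.

This algorithm runs in time polynomial in $p$, with an absolute exponent. Lemma 2 converts it into pointwise layers, so the origin now carries all edges with error $Ce^{-cp}$. By equivariance, any other site carries what the origin would carry for a translated crystal. That crystal has the same edges. Every site is therefore accurate, and so is the pooled average. The size bound follows.

Finally, a layer of dilation $d$ can be replaced by $O(1+d/D)$ layers of dyadic dilation at most $D$, which transport nine copies of each channel. Summing over a dyadic stack gives $O(\log n+n/D)$ layers. This proves Theorem 1. ∎

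### B. Resonant dilations

We prove Theorem 2 using laminates $\epsilon=1+(\kappa-1)\chi(x_1)$, where $\chi$ is an indicator function. Write
$$
f=\int_0^1\chi,\qquad \hat\chi=\int_0^1\chi(x)e^{2\pi ix}\,dx,\qquad(\omega_1^+)^2=\pi^2(2+s).
$$
Appendix C shows that, uniformly in $\chi$ as $f\to0$,
$$
|s+c_1f|=c_2|\hat\chi|+O(f^2), \tag{7}
$$
where $c_1,c_2>0$ depend only on $\kappa$ and the polarization. We need two indistinguishable laminates with the same $f$ and different $|\hat\chi|$.

Let $q$ satisfy (3), so that $\langle qd/n\rangle\le1/12$ for all $d\in\Delta$. Divide the two-dimensional torus into $144$ equal squares. One square contains at least $n/144$ of the points $(z/n,qz/n)$, $z\in\mathbb Z_n$. Let $A$ be a set of such $z$ with density between $f_0/4$ and $f_0/2$, where $f_0$ is a small constant chosen below.

Call $t\in\mathbb Z_n$ *admissible* if $\langle qt/n\rangle>1/6$. For such $t$, the set $t+A-A$ avoids $\Delta$. In particular, $A$ and $A+t$ are disjoint. By Lemma 1, all laminates $\chi_t$ occupying the columns $A\cup(A+t)$ with admissible $t$ give the same output. They also have the same filling fraction $f\in[f_0/2,f_0]$.

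For $n\ge12$, the columns of $A$ lie in an interval of length $1/6$. Therefore
$$
|\hat\chi_t|=2|\hat 1_A|\cos(\pi\langle t/n\rangle),\qquad 2|\hat1_A|\ge f/2 .
$$
The mean of $\cos(2\pi qt/n)$ over $t$ is zero, and this cosine is at least $1/2$ when $t$ is not admissible. So at least $n/3$ values of $t$ are admissible. They give at least $n/6$ distinct values of $\langle t/n\rangle$, two of which differ by at least $1/12$.

For these two laminates, $|\hat\chi|$ differs by at least $\frac f2(1-\cos\frac\pi{12})$. By (7), their values of $s$ differ by at least $cf-Cf^2$. This exceeds a positive constant once $f_0$ is fixed small enough. The two values of $\omega_1^+$ are then separated, while the predictions coincide. This proves the first assertion.

For (a), take $q=1$. For (b), each dyadic $d$ satisfies $\sum_{i<\log_2n}\langle2^id/n\rangle<1$, so some $q=2^i$ makes the sum in (3) at most $L/\log_2n$. For (c), Dirichlet's simultaneous approximation theorem gives $1\le q\le(24L)^L$ with $\langle qd_l/n\rangle\le1/(24L)$ for all $l$. ∎

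### C. Random dilations

We now prove Theorem 3. Put $\tau=L^{-1/4}$. We claim that, with probability $1-o(1)$, every $q\not\equiv0$ has at least $L/4$ indices $l$ with $\langle qd_l/n\rangle>\tau$. Let $r$ be the order of $q$ in $\mathbb Z_n$.

- If $r\ge1/\tau$, each index fails with probability at most $2\tau+1/r\le3\tau$. The claim fails for this $q$ with probability at most $2^L(3\tau)^{3L/4}=n^{-9/8+o(1)}$.
- If $r<1/\tau$, each index fails with probability $1/r\le1/2$. Hoeffding's inequality bounds the failure probability for this $q$ by $e^{-L/8}$. There are at most $\sqrt L$ such $q$.

A union bound proves the claim. Since $\cos^2\pi x\le e^{-4\langle x\rangle^2}$, it gives
$$
\prod_{l}\cos^2(\pi qd_l/n)\le e^{-\sqrt L}\qquad(q\not\equiv0). \tag{8}
$$

Let $w_e$ be the kernel $(1,2,1)\otimes(1,2,1)/16$. For $g\in2\pi\mathbb Z^2$, apply to $\epsilon$ the linear stack with kernels $w_e\,e^{-ihd_lg\cdot e}$. By (8), its Fourier multiplier is $1$ at the lattice frequency $g$ and at most $e^{-\sqrt L}$ at every other one. By Parseval's identity, its output differs from
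$$
n^{-2}\sum_te^{-ihg\cdot t}\epsilon(z+t)
$$
by at most $\kappa e^{-\sqrt L}$ in root mean square over $z$. Multiplying the displayed quantity by the mean of $e^{-ig\cdot x}$ over $[0,h)^2$ gives the continuum Fourier coefficient of the crystal translated by $z$.

It remains to see that finitely many coefficients suffice. The set $\{1\le\epsilon\le\kappa\}\subset L^\infty$ is weak-\* compact, and the TM edges are continuous on it. Indeed, $\{|u|^2:\|u\|_{H^1}\le1\}$ is precompact in $L^1$, so weak-\* convergence of $\epsilon$ gives uniform convergence of $\int\epsilon|u|^2$ on this set. The min–max for $j\le N$ can be restricted, uniformly in $k$, to subspaces on which $\|u\|_{H^1}\le C\|u\|$.

By the Stone–Weierstrass theorem, the edges are uniform limits of polynomials in Fourier coefficients. Hence a fixed ReLU perceptron $\Psi$ of finitely many coefficients, independent of $n$, has relative error at most $\delta/2$. Apply $\Psi$ at every site and pool. Since $\Psi$ is Lipschitz, the error is at most $\delta/2+C_\delta e^{-\sqrt L}\le\delta$ for large $n$. ∎

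### D. Amount of training data

**Corollary.** *Draw $m\ge2$ labelled crystals independently from any distribution. Use the architecture of Theorem 1 with $\delta=1/m$, and clip its outputs to $[\pi/\sqrt\kappa,\sqrt\Lambda]$. Weights that fit all labels with relative error at most $1/m$ exist. With probability at least $1-1/m$, every such choice of weights has expected relative error at most*
$$
C\,\frac{\log^3n\,\log^{2c_0+1}(2m)}{m}.
$$

*Proof.* Existence follows from Theorem 1. Let $W$ be the size, and consider the sets of crystals on which some output has relative error above $1/m$. We count the subsets that they cut out of $2m$ fixed inputs, layer by layer as in Ref. [14].

Given the earlier activation signs, the preactivations of a layer are at most $2mn^2W$ polynomials of degree at most $W$ in the weights. By Warren's bound, $r$ polynomials of degree $d$ in $W$ variables realize at most $(Crd)^W$ sign vectors [15]. There are at most $W$ layers, followed by comparisons with the labels. The number $\Pi$ of subsets thus satisfies $\log\Pi\le CW^2\log(mnW)$.

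For $\gamma\ge8/m$, the probability that one of these sets has measure above $\gamma$ and misses the sample is at most $2\Pi\,2^{-\gamma m/2}$ [16]. Take $\gamma=CW^2\log(mnW)/m$. After clipping, the expected error is at most $1/m+C\gamma$. ∎

By Theorem 2, a resonant scheme has expected error above $\delta_0$ on a two-point distribution, whatever its width and however much data it receives.

## IV. Sign structures of neural quantum states

Let $n$ be even. Consider the spin-1/2 Heisenberg model of Ref. [2] on $\mathbb Z_n^2$, with coupling $J_1>0$ on the square bonds and $J_2\ge0$ on one family of diagonals. Basis states are configurations $\sigma\in\{0,1\}^{\mathbb Z_n^2}$.

At $J_2=0$ the ground state is unique and lies in the zero-magnetization sector. All its amplitudes in that sector are nonzero, and their signs are
$$
\mathcal S(\sigma)=(-1)^{N_A(\sigma)},
$$
where $N_A$ counts up spins on the sites with even $z_1+z_2$ [17,18]. By continuity, the same signs persist for sufficiently small $J_2/J_1$, in a range depending on $n$.

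**Theorem 4.** *The least number of spatial layers in an invariant network whose output has sign $\mathcal S(\sigma)$ throughout the zero-magnetization sector is:*

- *$\lceil n/4\rceil$ without dilations;*
- *$\lceil\log_2(n/4+1)\rceil$ for the scheme $1,2,4,\dots$;*
- *$\lceil\log_5n\rceil$ over all schemes.*

*The last value is attained by the scheme $1,5,25,\dots$, with size polynomial in $\log n$.*

*Proof.* We first show that $\Delta$ must contain every odd residue. Suppose that an odd $x$ is missing. Take the background with up spins exactly on the even columns. It is invariant under the shift $(0,1)$. Flip the spins at $(0,0)$ and $(x,0)$, which keeps the magnetization zero. Moving the second flip to $(x,1)$ reverses $\mathcal S$. By Lemma 1 it does not change the output.

Next we show that $\Delta=\mathbb Z_n$ suffices. In the zero-magnetization sector,
$$
\mathcal M:=\sum_z(-1)^{z_1+z_2}\sigma(z)=2N_A-n^2/2 .
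$$
Thus $\mathcal S=(-1)^{n^2/4+|\mathcal M|/2}$ is determined by
$$
\mathcal M^2=\sum_{z,t}(-1)^{t_1+t_2}\sigma(z)\sigma(z+t). \tag{9}
$$
The spatial layers can copy the whole window $z+S\times S$ into channels. If $\Delta=\mathbb Z_n$, this window contains a pair of sites with any prescribed displacement $t$. Since $\sigma\sigma'=\operatorname{ReLU}(\sigma+\sigma'-1)$, pooling computes (9), and the perceptron returns the sign.

For the first two schemes, $\Delta$ is the image of the integer interval $[-2R,2R]$, where $R=\sum_ld_l$. This interval contains $2R$ odd integers, so $R\ge n/4$ is necessary. The same condition gives $\Delta=\mathbb Z_n$. Substituting $R=L$ and $R=2^L-1$ yields the first two values.

For any scheme, $\sum_e(-1)^{\sum_le_ld_l}$ over $e\in\{-2,\dots,2\}^L$ is a product of factors $1$ and $5$, and so is positive. Fewer than $5^L/2$ tuples therefore have an odd sum, which forces $5^L>n$. For $L=\lceil\log_5n\rceil$, the scheme $1,5,\dots,5^{L-1}$ has $\Delta=\mathbb Z_n$.

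It remains to bound the size for this scheme. In (9), let each component of $t$ run over the $n$ consecutive integers starting at $-(5^L-1)/2$. Classify the numbers $0,\dots,n-1$ by the highest base-five digit in which they differ from $n$. This splits the range of $t_i$ into at most $L$ sets, each a product of digit sets $E_l\subset\{-2,\dots,2\}$.

If $T$ is the unit shift, such a set contributes the operator $\prod_lQ_l(T^{5^l})$, where $Q_l(Y)=\sum_{e\in E_l}(-Y)^e$. A real polynomial of degree at most four is a product of two real polynomials of degree at most two. Hence $Q_l(Y)=f_l(Y^{-1})g_l(Y)$ with real three-tap filters $f_l,g_l$.

Consequently, (9) is a sum of at most $L^2$ inner products between outputs of linear dilated stacks. These outputs are bounded by $C^L=n^{O(1)}$. Pointwise product networks and pooling give $\mathcal M^2/n^2$ within $1/(8n^2)$. Lemma 2 then recovers the integer $\mathcal M^2$ and returns the sign exactly, with size polynomial in $\log n$. ∎

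In particular, a stack whose dilations are all even cannot represent these signs at any depth or width.

## V. Conclusions

The advantage of dilations observed in Ref. [2] is exponential at the level of expressibility. For photonic band edges, dilations reduce the necessary size from linear to logarithmic in the resolution. The dependence on accuracy is polylogarithmic, which gives a nearly $1/m$ learning rate for arbitrary distributions of unit cells. The resonance condition (3) identifies schemes that fail regardless of width. Avoiding it by a random choice gives the optimal order of size for TM modes, below that of dyadic stacks.

The results concern representation and generalization. They do not show that gradient descent finds the required weights, and the photonic constants are too large to predict benchmark errors at $n=64$ or $96$. Theorem 4 does not reach the strongly frustrated point $J_2/J_1=1.3$ studied in Ref. [2]. For TE modes with unrestricted dilations, the minimal size at fixed accuracy is determined here only up to a factor $\log\log n$.

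## Appendix A: The finite element space

We use a geometrically graded mesh, as in the $hp$ method [19], and a partition of unity [20]. Fix $\theta\in(0,1]$, to be chosen below. On $[0,1]$ take the nodes $0$, $1$, $t_i$ and $1-t_i$, where $t_i=\frac12(1+\theta)^{-i}$ for $0\le i\le p$. Scale this mesh by $h$ and repeat it periodically.

Let $Y$ be the space of continuous periodic functions that have degree at most $p+1$ on each element, and put $V=Y\otimes Y$. There are $O(p^4)$ degrees of freedom per pixel. Markov's inverse inequality gives the gradient bound in Lemma 4(i). We now prove the approximation bound.

With $k'=k+G$, equation (5) reads
$$
-(\nabla+ik')\cdot a(\nabla+ik')w-\lambda bw=F,\qquad F=1-\mu P^Gw .
$$
Here $\|w\|_{H^1}\le C$, and $F$ is a trigonometric polynomial of bounded degree and norm.

*Near pixel boundaries.* Meyers' theorem [21] gives an exponent $s=s(\kappa)>2$ such that periodic solutions of $-\nabla\cdot a\nabla w=\nabla\cdot F_1+F_2$ obey
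$$
\|\nabla w\|_{L^s}\le C\big(\|w\|_{H^1}+\|F_1\|_{L^s}+\|F_2\|\big).
$$
In our case $F_1=iak'w$ and $F_2=F+\lambda bw+iak'\cdot(\nabla+ik')w$. Sobolev embedding yields
$$
\|\nabla w\|_{L^s}\le C. \tag{A1}
$$

*Away from pixel boundaries.* Let $\rho=\operatorname{dist}(x_1,h\mathbb Z)$. Inside a column of pixels, $a$ and $b$ do not depend on $x_1$. By difference quotients, $w_r=\partial_1^rw$ is locally in $H^1$ there and solves the same equation with source $\partial_1^rF$.

Test this equation with $(\rho-\gamma)_+^{2r}w_r$, apply Cauchy–Schwarz, and let $\gamma\downarrow0$. For $r\ge1$ we obtain
$$
\|\rho^r\nabla w_r\|\le Cr\|\rho^{r-1}w_r\|+C\|\partial_1^rF\|\le Cr\|\rho^{r-1}\nabla w_{r-1}\|+C^{r+1}.
$$
By induction,
$$
\|\rho^r\nabla w_r\|\le C_1^{r+1}r!, \tag{A2}
$$
with $C_1\ge1$ depending only on $\kappa$ and $N$. Choose $\theta=1/(6C_1)$.

*The approximant.* Let $\psi_i$ be the piecewise linear hat functions of the mesh, with supports $I_i$. If $I_i$ meets $h\mathbb Z$, let $\pi_i$ be averaging over $I_i$. Otherwise let $\pi_i$ be the $L^2(I_i)$ projection onto polynomials of degree at most $p$. Put $\mathcal Ju=\sum_i\psi_i\pi_iu\in Y$, and let $\mathcal J_1,\mathcal J_2$ act in the two variables.

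Adjacent elements have comparable lengths, so $|\psi_i'|\le C/|I_i|$. Since $u-\pi_iu$ has zero mean on $I_i$, Poincaré's inequality gives
$$
\|u-\mathcal J_1u\|_{H^1}^2\le C\sum_i\|\nabla(u-\pi_iu)\|^2_{L^2(I_i\times\mathbb R/\mathbb Z)}. \tag{A3}
$$
The projection $\pi_i$ commutes with $\partial_2$. The Markov and Poincaré inequalities give $\|\partial_1\pi_iu\|\le Cp^2\|\partial_1u\|$ on $I_i$. Hence $\mathcal J_1$ has norm at most $Cp^2$ on $H^1$.

Now set $u=w$. The strips meeting $h\mathbb Z$ cover an area $(1+\theta)^{1-p}$. By (A1) and Hölder's inequality, they contribute at most $Ce^{-cp}$ to (A3).

On every other strip, $|I_i|\le3\theta\min_{I_i}\rho$. Polynomial reproduction and Taylor's formula give
$$
\|\nabla(w-\pi_iw)\|\le Cp^2\frac{|I_i|^p}{p!}\|\nabla w_p\|\le Cp^2\frac{(3\theta)^p}{p!}\|\rho^p\nabla w_p\|,
$$
with norms taken over that strip. By (A2), these strips contribute at most $Cp^44^{-p}$ in total.

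Thus $\|w-\mathcal J_1w\|_{H^1}\le Ce^{-cp}$, and the same holds for $\mathcal J_2$. Finally, $\mathcal J_1\mathcal J_2w\in V$ and
$$
w-\mathcal J_1\mathcal J_2w=(w-\mathcal J_1w)+\mathcal J_1(w-\mathcal J_2w).
$$
This proves Lemma 4(i).

## Appendix B: A preconditioner without downsampling

We combine an undecimated version of the Bramble–Pasciak–Xu preconditioner [22] with vertex-patch corrections of the kind used in Ref. [23].

*The pixel grid.* Let $S_l$ be convolution with $(1,2,1)\otimes(1,2,1)/16$ at dilation $2^l$, and set
$$
H=\sum_{j=0}^{\lfloor\log_2n\rfloor}4^j(S_0\cdots S_{j-1})^2 .
$$
One running channel and one accumulator compute $H$ with dilations $1,1,2,2,4,4,\dots$. Its symbol is
$$
H(\xi)=\sum_j4^j\Phi_j(\xi_1)^4\Phi_j(\xi_2)^4,\qquad\Phi_j(t)=\frac{\sin(2^jt/2)}{2^j\sin(t/2)} .
$$
For $|t|\le\pi$ we have $|\Phi_j(t)|\le\min\{1,\pi/(2^j|t|)\}$. We also have $\Phi_j(t)\ge2/\pi$ when $2^j|t|\le\pi$. Summing the geometric series gives $H(\xi)\asymp(|\xi|^2+h^2)^{-1}$.

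Let $E$ denote bilinear interpolation from the pixel vertices. It follows that
$$
\|Ey\|_{H^1}^2\asymp y^*H^{-1}y. \tag{B1}
$$

*Inside the pixels.* Put $\|v\|_h^2=\|\nabla v\|^2+h^{-2}\|v\|^2$. Let $V_z$ consist of the elements of $V$ supported in the four pixels around the vertex $hz$. We claim that every $v\in V$ has a decomposition
$$
v=Ey+\sum_zv_z,\qquad v_z\in V_z,\qquad\|Ey\|_{H^1}^2+\sum_z\|v_z\|_h^2\le C\|v\|_{H^1}^2. \tag{B2}
$$
Take $y(z)$ to be the mean of $v$ on pixel $z$, and let $g=v-Ey$. Poincaré's inequality on blocks of adjacent pixels gives $\|Ey\|_{H^1}+\|g\|_h\le C\|v\|_{H^1}$.

Let $\chi_z$ be the bilinear hat function at $hz$. Then $\sum_z\|\chi_zg\|_h^2\le C\|g\|_h^2$, but $\chi_zg$ may have degree $p+2$. On each one-dimensional element, define $\mathcal R$ by replacing the Legendre polynomial $P_{p+2}$ with $P_p$ and fixing all lower degrees.

This map preserves endpoint values and is bounded in $L^2$ uniformly in $p$. Since $(P_{p+2}-P_p)'=(2p+3)P_{p+1}$, it acts on derivatives as an orthogonal projection. Hence $v_z=(\mathcal R\otimes\mathcal R)(\chi_zg)$ belongs to $V_z$ and satisfies $\|v_z\|_h\le C\|\chi_zg\|_h$. Also $\sum_zv_z=g$, which proves (B2).

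*The operator.* Choose $\|\cdot\|_h$-orthonormal bases $\varphi_{z,i}$ of the spaces $V_z$ that are translates of each other. Define
$$
R(y,c)=EH^{1/2}y+\sum_{z,i}c_{z,i}\varphi_{z,i}.
$$
By (B1) and finite overlap, $R$ is bounded from the Euclidean norm to $H^1$. By (B1) and (B2), every $v\in V$ has a preimage of norm at most $C\|v\|_{H^1}$. Taking adjoints with respect to $L^2$, we get
$$
|R^*r|\asymp\sup_{0\ne v\in V}|(r,v)|/\|v\|_{H^1}.
$$
Both estimates of Lemma 4(ii) follow for
$$
\mathcal Kr=RR^*r=EHE^*r+\sum_{z,i}(r,\varphi_{z,i})\varphi_{z,i}.
$$
Apart from $H$, this operator consists of an analysis map and a synthesis map. Each is a convolution with a $2\times2$ stencil. This completes the proof of Lemma 4.

## Appendix C: Dilute laminates

For a laminate, variables separate in (2). The first band is nondecreasing in $|k_2|$ by min–max, and in $|k_1|$ by Floquet theory for periodic Sturm–Liouville equations [24]. Hence $(\omega_1^+)^2=\pi^2(2+s)$ is the lowest antiperiodic eigenvalue of
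$$
-(au')'+\pi^2au=\lambda bu,
$$
and $-2\le s\le0$.

Take a real eigenfunction $u$ and put $y=au'/\pi$. Then
$$
u'=\pi(1+\alpha\chi)y,\qquad y'=-\pi\big(1+s+\beta\chi+O(|s|)\chi\big)u .
$$
Here $(\alpha,\beta)=(0,\,2\kappa-2)$ for TM modes and $(\alpha,\beta)=(\kappa-1,\,1-1/\kappa)$ for TE modes. In both cases $\alpha\ne\beta$.

As $f\to0$, Grönwall's inequality shows that the transfer matrix tends to its vacuum value, uniformly in $\chi$ and in $s\in[-2,0]$. In vacuum the only antiperiodic eigenvalue in this range has $s=0$. Thus $s\to0$ uniformly.

The function $Z=e^{i\pi x}(u+iy)$ satisfies $Z(1)=Z(0)\ne0$ and
$$
Z'=-\frac{i\pi}2\Big[\big(s+(\alpha+\beta)\chi\big)Z+e^{2\pi ix}\big(s+(\beta-\alpha)\chi\big)\bar Z\Big]+O(|s|)\chi|Z| .
$$
The coefficients have $L^1$ norm $O(f+|s|)$, so $|Z(x)-Z(0)|\le C(f+|s|)|Z(0)|$. Integrating over the period gives
$$
\big(s+(\alpha+\beta)f\big)Z(0)+(\beta-\alpha)\hat\chi\,\overline{Z(0)}=O\big((f+|s|)^2\big)|Z(0)| .
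$$
Since $|\hat\chi|\le f$ and $s\to0$, this first implies $s=O(f)$. Taking absolute values then gives (7), with $c_1=\alpha+\beta$ and $c_2=|\alpha-\beta|$.
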